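\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Periodic travelling waves of an integrable long wave-short wave model and their stability spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Yajima-Oikawa-Newell model of resonant long and short waves, whose stability spectra have so far been classified for plane waves. Here we decide the spectral stability of every periodic travelling wave with non-constant short wave intensity, with no restriction on its amplitude. The spectrum of the linearised equations is obtained exactly from a plane cubic curve. A maximum principle then shows that all these waves are unstable, except for one explicit three-parameter family of trigonometric waves, which is spectrally stable. This family is absent in the Yajima-Oikawa case and present in all others. Baseband and passband instabilities are told apart by the roots of an explicit quintic polynomial. Every unstable wave is also proved to be nonlinearly unstable against subharmonic perturbations of all sufficiently long periods.
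\end{abstract}

\section{Periodic waves of the long wave-short wave resonance}
\label{sec:intro}
A packet of short waves interacts strongly with a long wave when its group velocity matches the speed of the latter \cite{benney}. Integrable descriptions of this resonance were given by Yajima and Oikawa \cite{yo} and by Newell \cite{newell}. Caso-Huerta, Degasperis, Lombardo and Sommacal \cite{cdls} merged them into the Yajima-Oikawa-Newell (YON) system
\begin{equation}\label{YON}
iS_t+S_{xx}+\left(i\alpha L_x+\alpha^2L^2-\beta L-2\alpha|S|^2\right)S=0\,,\quad L_t=2\left(|S|^2\right)_x\,,
\end{equation}
which is also a reduction of a larger system due to Wright \cite{wright}. The short wave $S$ is complex, the long wave $L$ is real, and we assume throughout that the real constants $\alpha$, $\beta$ are not both zero. The Yajima-Oikawa (YO) equation corresponds to $\alpha=0$, and the Newell equation to $\beta=0$.

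The main result of \cite{cdls}, obtained by the method of \cite{dls}, concerns the plane waves $S=S_0e^{i(qx-\nu t)}$, $L=L_0$. They have exponentially growing linear modes unless $r=S_0^2[2\alpha(q+\alpha L_0)-\beta]$ vanishes. In the terminology of \cite{baronio}, the instability is of passband type for $0<qr<\frac{8}{27}q^4$, and of baseband type beyond these thresholds. The extension to non-constant periodic waves, for which Fourier analysis is not available, is posed there as an open problem.

Periodic waves of (\ref{YON}) were subsequently constructed in \cite{fluids}, and Li and Geng \cite{ligeng} built breathers on periodic backgrounds for a model of this class. The rigorous stability results known to us concern the Benney system, which contains the YO equation, and perturbations with the same period as the wave. In that setting dnoidal waves are stable \cite{ach,hss} and snoidal waves are unstable \cite{hss}. Perturbations of longer period have been studied numerically for the non-integrable Benney system \cite{sml}, where both stable and unstable waves are reported. For equations with a $2\times2$ Lax pair much more is known, because squared eigenfunctions give the whole spectrum of elliptic solutions (\textit{e.g.}, see \cite{bdn,ds,dnls}). The Lax pair of (\ref{YON}) is $3\times3$, and in that case stability is no longer governed by the Lax spectrum \cite{dls}.

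In the present work we treat all travelling waves
\begin{equation}\label{TW}
S=e^{i(c\xi/2-\nu t)}u(\xi)\,,\quad L=\ell(\xi)\,,\quad \xi=x-ct\,,
\end{equation}
with $c$, $\nu$ real and $u$, $\ell$ smooth, such that $|u|$ is not constant and
\[
u(\xi+T)=\rho_0\,u(\xi)\,,\quad |\rho_0|=1\,,\quad \ell(\xi+T)=\ell(\xi)\,.
\]
We call them \emph{periodic waves}. Up to translations and phase shifts they depend on five parameters. We prove that the spectrally stable ones are exactly
\begin{equation}\label{trig}
u=\frac{\sqrt{c\kappa\sinh(2\delta)/(2\alpha)}}{\cos(\kappa\xi+i\delta)}\,,\quad
\ell=\ell_0-\frac{2\kappa}{\alpha}\,\frac{\sinh2\delta}{\cosh2\delta+\cos2\kappa\xi}\,,
\end{equation}
where $\kappa>0$, $\alpha c\delta>0$, and
\[
2\alpha^2\ell_0=\beta-\alpha c+2\alpha\kappa\coth2\delta\,,\quad \nu=\kappa^2-\tfrac14c^2-\alpha^2\ell_0^2+\beta\ell_0\,.
\]
In particular the YO equation has no stable periodic wave. Even its dnoidal waves are unstable once longer perturbations are admitted.

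The notion of stability spectrum is taken from \cite{dls,cdls}, and the use of squared eigenfunctions for elliptic waves from \cite{bdn,ds}. The main new step is a maximum principle for the middle one of three Floquet exponents, which detects instability without evaluating any elliptic integral.

Section \ref{sec:eigen} constructs the eigenfunctions of the linearised equations. Section \ref{sec:spectra} shows that they account for the whole spectrum, and classifies the waves and their instabilities. Nonlinear instability is proved in Section \ref{sec:nonlinear}, and Section \ref{sec:end} lists what remains open. Each statement is placed at the end of its proof.

\section{Travelling waves and eigenfunctions of the linearised equations}
\label{sec:eigen}
The Newell and YO equations are linked by a Miura transformation \cite{lingliu}. We need its form for general $\alpha$, $\beta$. With an asterisk for complex conjugation, set
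\begin{equation}\label{miura}
V=i\alpha L_x+\alpha^2L^2-\beta L-2\alpha|S|^2\,,\quad R=2i\alpha S^*_x+WS^*\,,\quad W=2\alpha^2L-\beta\,.
\end{equation}
Since $V-V^*=2i\alpha L_x$, system (\ref{YON}) gives $(|S|^2)_t=i(S^*S_x-SS^*_x)_x-2\alpha L_x|S|^2$. Therefore
\[
V_t=2i\alpha(|S|^2)_{xx}+2W(|S|^2)_x-2\alpha(|S|^2)_t=2\left(2i\alpha SS_x^*+W|S|^2\right)_x\,.
\]
The equation for $S^*$ also gives
\[
-iR_t+R_{xx}+VR=2i\alpha L_xR+2W_xS^*_x+\left(W_{xx}-iW_t-2i\alpha V^*_x\right)S^*\,,
\]
and on the right the total coefficients of $S^*_x$ and of $S^*$ both vanish. Hence
\begin{equation}\label{CYO}
iS_t+S_{xx}+VS=0\,,\quad -iR_t+R_{xx}+VR=0\,,\quad V_t=2(SR)_x\,.
\end{equation}
This computation is algebraic and holds with $S^*$ as an independent field. Its linearisation therefore maps complex solutions of the linearised system (\ref{YON}) to solutions of the linearised system (\ref{CYO}).

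Consider now a periodic wave, and let $n=|u|^2$. A prime denotes $\mathrm d/\mathrm d\xi$. The long wave equation reads $-c\ell'=2n'$, so that $c\ne0$ and $\ell=\ell_0-2n/c$. With
\[
K=\nu+\tfrac14c^2+\alpha^2\ell_0^2-\beta\ell_0\,,\quad\gamma=\alpha c+2\alpha^2\ell_0-\beta\,,\quad D=K-\frac{2\gamma}{c}n+\frac{4\alpha^2}{c^2}n^2\,,
\]
the short wave equation becomes $u''+(D-2i\alpha n'/c)u=0$. As in \cite{fluids}, it has two real first integrals $J$ and $H$,
\begin{equation}\label{JH}
\im(u^*u')=J+\frac{\alpha}{c}n^2\,,\quad |u'|^2=H-\Big(K-\frac{4\alpha J}{c}\Big)n+\frac{\gamma}{c}n^2\,,
\end{equation}
which combine into
\begin{equation}\label{quartic}
\tfrac14n'^2=-J^2+Hn-\Big(K-\frac{2\alpha J}{c}\Big)n^2+\frac\gamma cn^3-\frac{\alpha^2}{c^2}n^4\,.
\end{equation}
Moreover $n''=2|u'|^2-2Dn$ is a polynomial in $n$. Thus $n$ is analytic, and it is even once the origin is placed at one of its minima, as we assume from now on.

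For this wave $R=e^{-i(c\xi/2-\nu t)}v(\xi)$, with $v=2i\alpha u^{*\prime}+(\gamma-4\alpha^2n/c)u^*$. Define
\begin{equation}\label{G}
G=\frac{uv}{c}=\frac1c\Big(i\alpha n'+\gamma n-\frac{2\alpha^2}{c}n^2+2\alpha J\Big)\,,\quad A=K+\frac{4\alpha J}{c}\,.
\end{equation}
The function $G$ is $T$-periodic and satisfies $G(-\xi)^*=G(\xi)$. It is not constant, because $\im G=\alpha n'/c$, while $G=-\beta n/c$ if $\alpha=0$. Since $A-2G=D-2i\alpha n'/c$, equations (\ref{CYO}) give
\[
u''+(A-2G)u=0\,,\quad v''+(A-2G)v=0\,.
\]
It follows that
\[
\eta_0=\frac{u'v-uv'}{2ic}\,,\quad B=\frac{u'v'}{c}+AG-G^2
\]
are constants, and that
\begin{equation}\label{Gode}
G''=6G^2-4AG+2B\,,\quad G'^2=4\left(G^3-AG^2+BG-\eta_0^2\right).
\end{equation}
To evaluate these constants, insert $v'=-2i\alpha Du^*+(\gamma-4\alpha^2n/c)u^{*\prime}$ and use (\ref{JH})--(\ref{G}). The terms linear in $n'$ cancel and each expression becomes a polynomial in $n$. This polynomial is constant on an interval, so it equals its value at $n=0$. The result is real:
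\begin{equation}\label{etaB}
c\,\eta_0=\gamma J+\alpha H\,,\quad cB=4\alpha KJ+\gamma H\,.
\end{equation}

The case $\eta_0=B=0$ is special. Suppose that it occurs with $(J,H)\neq(0,0)$. Then the determinant $\gamma^2-4\alpha^2K$ of (\ref{etaB}) vanishes. This requires $\alpha\ne0$, since otherwise $\gamma=-\beta\neq0$, and so $H=-\gamma J/\alpha$. The right side of (\ref{quartic}) is then $-\left(J+\gamma n/(2\alpha)-\alpha n^2/c\right)^2$, which forces $n$ to be constant. Hence $J=H=0$.

If $J=H=0$, then by (\ref{JH}) a zero of $u$ would also be a zero of $u'$, so $u$ has no zeros. Equation (\ref{quartic}) becomes
\[
\tfrac14\left[(1/n)'\right]^2=-K(1/n)^2+(\gamma/c)(1/n)-\alpha^2/c^2\,.
\]
It has a positive non-constant periodic solution exactly when $K=\kappa^2>0$, $\alpha\ne0$, $c\gamma>0$ and $\gamma^2>4\alpha^2\kappa^2$. Writing $\gamma=2\alpha\kappa\coth2\delta$, we find
\[
n=\frac{c\kappa}{\alpha}\frac{\sinh2\delta}{\cosh2\delta+\cos2\kappa\xi}\,,\quad
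\frac{u'}{u}=\frac{n'}{2n}+\frac{i\alpha}{c}n=\kappa\tan(\kappa\xi+i\delta)\,.
\]
Conversely, these formulae solve the equation for $u$. We have proved the following
\begin{proposition}\label{prop:trig}
For a periodic wave, the conditions $\eta_0=B=0$ and $J=H=0$ are equivalent. They hold if and only if $\alpha\neq0$ and the wave is (\ref{trig}), up to a translation and a constant phase. In that case $A=\kappa^2$, $G=(u'/u)'=\kappa^2/\cos^2(\kappa\xi+i\delta)$, and $v$ is a non-zero multiple of $u$.
\end{proposition}
We call these waves \emph{trigonometric}.

Let us turn to small variations of a periodic wave. Replace $u$, $u^*$, $\ell$ by $u+ae^{-i\Omega t}$, $u^*+\tilde ae^{-i\Omega t}$, $\ell+le^{-i\Omega t}$, where $a$, $\tilde a$, $l$ are independent complex functions of $\xi$. The linearised equations are
\begin{equation}\label{lin}
\begin{gathered}
a''+(A-2G+\Omega)a+uw=0\,,\\
\tilde a''+(A-2G^*-\Omega)\tilde a+u^*(w-2i\alpha l')=0\,,\\
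i\Omega l+cl'+2(u^*a+u\tilde a)'=0\,,
\end{gathered}
\end{equation}
where $w=i\alpha l'+(2\alpha^2\ell-\beta)l-2\alpha(u^*a+u\tilde a)$. Since $c\neq0$, this is a first order system for $(a,a',\tilde a,\tilde a',l)$. The shift
\[
(a,\tilde a,l)(\xi)\mapsto(\rho_0^{-1}a,\ \rho_0\tilde a,\ l)(\xi+T)
\]
acts on its five-dimensional solution space. Let $E(\mu,\Omega)$ be the characteristic polynomial of this shift. It is monic of degree five in $\mu$ and entire in $\Omega$, and its roots are the Floquet multipliers.
\begin{definition}
A periodic wave is spectrally stable if $E(\mu,\Omega)=0$ and $|\mu|=1$ imply that $\Omega$ is real. Otherwise it is spectrally unstable.
\end{definition}
Thus stability means that (\ref{lin}) has non-zero bounded solutions only for real $\Omega$. By Floquet theory, this says that the $L^2(\mathbb R)$ spectrum of the linearised generator is purely imaginary.

The linearisation of (\ref{miura}) sends $(a,\tilde a,l)$ to $(a,b,w)$, with
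\[
b=2i\alpha\tilde a'+(\alpha c+2\alpha^2\ell-\beta)\tilde a+2\alpha^2u^*l\,.
\]
It takes solutions of (\ref{lin}) to solutions of the fifth order system
\begin{equation}\label{lin2}
\begin{gathered}
a''+(A-2G+\Omega)a+uw=0\,,\quad b''+(A-2G-\Omega)b+vw=0\,,\\
i\Omega w+cw'+2(va+ub)'=0\,,
\end{gathered}
\end{equation}
and it commutes with the shift. Its kernel, given by $a=b=w=0$, does not depend on $\Omega$. This kernel has dimension two if $\alpha\neq0$ and is trivial if $\alpha=0$. Non-zero solutions of (\ref{lin}) with different $\Omega$ are linearly independent, so the map is an isomorphism of the solution spaces for all but at most two values of $\Omega$. By continuity, $E(\mu,\Omega)$ is also the characteristic polynomial of the shift for (\ref{lin2}), for every $\Omega$.

We solve (\ref{lin2}) by means of the equation
\begin{equation}\label{hill}
f''+(A-2G+y)f=0\,,\quad y\in\mathbb C\,.
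\end{equation}
By (\ref{Gode}) this is a Lam\'e equation, possibly complex or degenerate. What follows is a form of Hermite's classical solution \cite[Ch.~XXIII]{ww}. Substitution of (\ref{Gode}) shows that the operator
\[
\mathcal Qf=(G+y)f'-\tfrac12G'f
\]
preserves the solution space of (\ref{hill}). On that space it has zero trace and
\[
\mathcal Q^2=-C(y)\,,\quad C(y)=y^3+Ay^2+By+\eta_0^2\,.
\]
It is never a scalar, because $G+y\not\equiv0$. So for each $\eta$ with $\eta^2=C(y)$ there is a solution with $\mathcal Qf=i\eta f$, unique up to a factor. Translation by $T$ commutes with $\mathcal Q$, hence it equals $\Delta_0(y)+\Delta_1(y)\mathcal Q$ with $\Delta_0$, $\Delta_1$ entire. As its determinant is one,
\begin{equation}\label{rho}
f(\xi+T)=\rho f(\xi)\,,\quad\rho(y,\eta)=\Delta_0(y)+i\eta\Delta_1(y)\,,\quad\rho(y,-\eta)=1/\rho(y,\eta)\,.
\end{equation}
The identities
\begin{equation}\label{uv}
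u'v=c\left(\tfrac12G'+i\eta_0\right),\quad uv'=c\left(\tfrac12G'-i\eta_0\right)
\end{equation}
show that $u$ is the solution belonging to $(0,\eta_0)$, so $\rho(0,\eta_0)=\rho_0$.

We now put $\eta=my-\eta_0$. Then $C(y)-\eta^2=y\,\Phi(y,m)$, where
\begin{equation}\label{Phi}
\Phi(y,m)=y^2+(A-m^2)y+2\eta_0m+B\,.
\end{equation}
Each point $P=(y,m)$ of the cubic curve $\Phi=0$ thus has a multiplier $\rho(P)$. If $f(\xi)$ belongs to $(y,\eta)$, then $f(-\xi)^*$ belongs to $(y^*,\eta^*)$. Therefore
\begin{equation}\label{sym}
\rho(P^*)=1/\rho(P)^*\,.
\end{equation}

Take two points $P=(y,m)$ and $\tilde P=(\tilde y,\tilde m)$ of the curve, with $y\tilde y\ne0$. Let $f$ belong to $(y,\eta)$ and $g$ to $(\tilde y,-\tilde\eta)$. Define $\chi$ and $\theta$ by the first column of
\begin{equation}\label{aux}
\begin{array}{lll}
y\chi=v'f-vf'\,,\quad&\chi'=vf\,,\quad&u\chi=c\,(f'-imf)\,,\\[1mm]
\tilde y\theta=u'g-ug'\,,&\theta'=ug\,,&v\theta=c\,(g'+i\tilde mg)\,.
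\end{array}
\end{equation}
The second column follows from (\ref{hill}). The third follows from (\ref{uv}) together with $\mathcal Qf=i\eta f$ and $\mathcal Qg=-i\tilde\eta g$. For a trigonometric wave the curve contains the line $y=0$. On that line we take $f$ or $g$ equal to $u$ and define $\chi$ or $\theta$ by the third column. The other two columns then hold by Proposition \ref{prop:trig}.

By (\ref{hill}) and (\ref{aux}), $f$ and $\chi$ solve the third order spectral problem
\begin{equation}\label{lax}
f''+icf'+(A-2G+\Lambda)f=iu\chi\,,\quad\chi'=vf\,,\quad\Lambda=y+cm\,.
\end{equation}
This is the spatial Lax equation of (\ref{CYO}). For a plane wave, $\Lambda$ is the variable so named in \cite{cdls}, up to a real shift. Since $\Phi(\Lambda-cm,m)$ is a cubic in $m$ with leading coefficient $c$, three points of the curve lie over each $\Lambda$, counted with multiplicity.
\begin{definition}
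A \emph{pair} $(P,\tilde P)$ is an ordered choice of two of the three points over the same $\Lambda$. Its frequency and its multiplier are
\[
\Omega=y-\tilde y=-c\,(m-\tilde m)\,,\quad\mu=\rho(P)/\rho(\tilde P)\,.
\]
The \emph{stability spectrum} $\mathbb S$ is the set of all $\Lambda$ over which there is a pair with $|\mu|=1$.
\end{definition}
For a pair, equations (\ref{hill}) and (\ref{aux}) give
\begin{align*}
(f\theta)''+(A-2G+\Omega)f\theta&=-\tilde yf\theta+2f'ug+f(ug)'=2u(fg)'\,,\\
(g\chi)''+(A-2G-\Omega)g\chi&=-yg\chi+2g'vf+g(vf)'=2v(fg)'\,,\\
vf\theta+ug\chi&=c(fg)'+i\Omega fg\,.
\end{align*}
Comparing with (\ref{lin2}) and using (\ref{rho}), we obtain
\begin{proposition}\label{prop:eig}
Let $(P,\tilde P)$ be a pair, with $y\tilde y\neq0$ unless the wave is trigonometric. Then $(a,b,w)=\left(f\theta,\,g\chi,\,-2(fg)'\right)$ solves (\ref{lin2}), and the shift multiplies it by $\mu$. If $\mu\neq1$, then $fg$ is not constant and this solution is not zero.
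\end{proposition}

\section{Stability spectra of periodic long and short waves}
\label{sec:spectra}
We first show that the pairs give all the Floquet multipliers. Write
\[
h(P)=-T^{-1}\log|\rho(P)|\,.
\]
For large $m$ the curve (\ref{Phi}) has two branches, both meromorphic in $m$.

On the first branch $y=m^2-A+O(1/m)$, and $\lambda=\sqrt\Lambda=m+c/2+O(1/m)$ is a local coordinate at infinity. Here $G+y$ has no zeros and no winding, so integrating $\mathcal Qf=i\eta f$ gives
\[
\rho=\exp\Big(i\eta\int_0^T\frac{\mathrm d\xi}{G+y}\Big)=\exp\big(iTm+O(1/m)\big)\,.
\]
On the second branch $y\to0$, $\eta\to\eta_0$ and $\Lambda=cm+O(1/m)$, so that $\rho\to\rho_0$. On this branch $y$ vanishes identically if $\eta_0=B=0$, and otherwise it is non-zero for large $m$.

Hence the three points over a large $\Lambda=\lambda^2$ are $P_+(\lambda)$ and $P_-(\lambda)=P_+(-\lambda)$ on the first branch, and $P_0(\Lambda)$ on the second. They satisfy
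\begin{equation}\label{asym}
y_\pm=\lambda^2\mp c\lambda+O(1)\,,\quad h(P_\pm)=\pm\im\lambda+o(1)\,,\quad y_0=o(1)\,,\quad h(P_0)=o(1)\,.
\end{equation}
The pairs $(P_+,P_-)$, $(P_+,P_0)$ and $(P_0,P_+)$ have frequencies $-2c\lambda+O(1)$, $\lambda^2+O(\lambda)$ and $-\lambda^2+O(\lambda)$. A given large $\Omega$ is attained at one, two and two values of $\lambda$, respectively. For these five pairs $-T^{-1}\log|\mu|$ equals
\begin{equation}\label{five}
-c^{-1}\im\Omega+O(1)\,,\quad\pm\im\sqrt\Omega+O(1)\,,\quad\pm\re\sqrt\Omega+O(1)\,.
\end{equation}
Far along the ray $\arg\Omega=\pi/4$ these five numbers are distinct, and each tends to infinity in modulus. By Proposition \ref{prop:eig}, the five multipliers are there exactly the roots of $E$. Since $E$ is entire in $\Omega$, two facts follow.
\begin{enumerate}
\item[(i)] The polynomial $E(\cdot,\Omega)$ has a multiple root only for a discrete set of $\Omega$.
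\item[(ii)] No fixed $\mu\ne0$ is a root of $E(\cdot,\Omega)$ for all $\Omega$ in a non-empty open set.
\end{enumerate}

Next we count the pairs of an arbitrary frequency $\Omega=2cd\neq0$. They have the form $P=(y+cd,m-d)$, $\tilde P=(y-cd,m+d)$, where $(y,m)$ now denotes the midpoint. The difference and the sum of the equations $\Phi(P)=\Phi(\tilde P)=0$ are
\begin{equation}\label{mid}
\begin{gathered}
2(m+c)\,y=N\,,\quad\text{where}\quad N(m,d)=c\,(m^2+d^2-A)+2\eta_0\,,\\
y^2-(m^2+d^2-A)\,y+2\eta_0m+B+c(c+2m)d^2=0\,.
\end{gathered}
\end{equation}
Eliminating $y$, we find that $m$ is a root of
\begin{equation}\label{Pi}
\begin{split}
\Pi(m,d)={}&N^2-2(m+c)(m^2+d^2-A)N\\
&+4(m+c)^2\left[2\eta_0m+B+c(c+2m)d^2\right],
\end{split}
\end{equation}
a quintic with leading coefficient $-2c$. The second equation of (\ref{mid}) is monic in $y$. So each $\Omega\neq0$ has finitely many pairs, and they stay bounded when $\Omega$ does.

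Note that $\Pi(-c,d)=N(-c,d)^2$. Whenever this number is not zero, the pairs correspond one to one to the distinct roots of $\Pi$. The five pairs found above then show that the discriminant of $\Pi$, a polynomial in $d$, is not identically zero. Hence, for $\Omega$ outside a finite set $Z\ni0$, there are exactly five pairs, and they are locally holomorphic in $\Omega$. Call their multipliers $\mu_j(\Omega)$. Both sides of
\begin{equation}\label{factor}
E(\mu,\Omega)=\prod_{j=1}^5\left(\mu-\mu_j(\Omega)\right)
\end{equation}
are single-valued and holomorphic on the connected set $\mathbb C\setminus Z$. They agree far along the ray, so they agree on all of $\mathbb C\setminus Z$.

For $\Omega\in Z$, the boundedness of the pairs lets us pass to the limit, so every root of $E$ is still the multiplier of a pair. Conversely, by Puiseux's theorem any pair, say over $\Lambda_*$, is the value at $\tau=0$ of a holomorphic family of pairs
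\begin{equation}\label{family}
\big(P(\tau),\tilde P(\tau)\big)\quad\text{over}\quad\Lambda=\Lambda_*+\tau^6\,.
\end{equation}
By (\ref{asym}) the three points are distinct over all but finitely many $\Lambda$, so $\Omega(\tau)\neq0$ for small $\tau\neq0$. The function $\Omega(\tau)$ is not constant, because each non-zero frequency has finitely many pairs. Thus $E(\mu(\tau),\Omega(\tau))=0$ for small $\tau\ne0$ by (\ref{factor}), and for $\tau=0$ by continuity. This gives the exact spectrum.
\begin{proposition}\label{prop:complete}
For every $\Omega\in\mathbb C$, the Floquet multipliers of (\ref{lin}) are precisely the multipliers of the pairs of frequency $\Omega$. In particular, (\ref{lin}) has a non-zero bounded solution if and only if $\Omega$ is the frequency of a pair with $|\mu|=1$.
\end{proposition}

Suppose now that a pair with $|\mu|=1$ lies over a non-real $\Lambda_*$, and consider the family (\ref{family}). By (ii) the holomorphic function $\mu(\tau)$ is not constant. So there is an arc issuing from $\tau=0$ which $\mu$ maps one to one onto an arc of the unit circle.

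Assume that $\Omega(\tau)$ is real and not in $Z$ at some point of this arc close to $\tau=0$. The conjugate pair $(P^*,\tilde P^*)$ has the same frequency. By (\ref{sym}) it also has the same multiplier $1/\mu^*=\mu$. It is a different pair, since it lies over $\Lambda^*\neq\Lambda$. By (\ref{factor}), $E(\cdot,\Omega(\tau))$ then has a multiple root. In view of (i), and since $\Omega(\tau)$ is not constant, only finitely many points of the arc near $\tau=0$ can have real frequency. After shortening the arc, $\Omega(\tau)$ is non-real for all $\tau\neq0$ on it. The conjugate pairs have frequency $\Omega^*$ and the same $\mu$, so one of the two modes grows.
\begin{proposition}\label{prop:arc}
If a pair with $|\mu|=1$ lies over a non-real $\Lambda$, then it is a limit of pairs with $|\mu|=1$ and non-real frequency. Moreover, for every $\mu$ in some open arc of the unit circle there is an $\Omega$ with $\im\Omega>0$ and $E(\mu,\Omega)=0$.
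\end{proposition}

It remains to find non-real points of $\mathbb S$. Let $h_{\rm mid}(\Lambda)$ be the median of the three values of $h$ over $\Lambda$. It is continuous on $\mathbb C$, and it has two further properties.
\begin{enumerate}
\item It vanishes on the real axis. Indeed, over a real $\Lambda$ conjugation permutes the three points, and $h(P^*)=-h(P)$ by (\ref{sym}).
\item It tends to zero at infinity. Indeed, by (\ref{asym}),
\[
|h_{\rm mid}|\le\max\left\{|h(P_0)|,\ |h(P_+)+h(P_-)|\right\}\to0\,.
\]
\end{enumerate}
Suppose that $\mathbb S$ does not meet the upper half-plane. The three values of $h$ are then distinct there. So the three points are distinct and locally holomorphic in $\Lambda$, and $h_{\rm mid}$ is locally the value of $h$ at one of them. Hence $h_{\rm mid}$ is harmonic in the upper half-plane, and by the maximum principle it vanishes there.

Near a point far up the imaginary axis, (\ref{asym}) shows that $h_{\rm mid}=h(P_0)$. The holomorphic function $\rho(P_0(\Lambda))$ thus has modulus one on an open set, and so it is constant. Then $\Delta_0(y_0(\Lambda))=\frac12(\rho+1/\rho)$ is constant too. The entire function $\Delta_0$ is not constant, because $\rho$ is unbounded on the first branch. Therefore $y_0(\Lambda)$ is constant, and equal to its limit $0$. By (\ref{Phi}) this means $2\eta_0m+B\equiv0$. With Proposition \ref{prop:trig}, we arrive at
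\begin{proposition}\label{prop:nonreal}
The stability spectrum of a periodic wave which is not trigonometric contains a non-real point.
\end{proposition}

For a trigonometric wave, instead, $\Phi=y\,(y+\kappa^2-m^2)$ and the curve splits into a line and a parabola. On the line $\rho=\rho_0$. On the parabola $y=m^2-\kappa^2$ the function
\[
f=\left[im+\kappa\tan(\kappa\xi+i\delta)\right]e^{im\xi}
\]
solves (\ref{hill}) and $\mathcal Qf=imyf$, so that $\rho=e^{imT}$.

Consider a pair with $|\mu|=1$. If both points are on the line, then $\Omega=0$. If both are on the parabola, then $\mu=e^{-i\Omega T/c}$ and $\Omega$ is real. If there is one on each, the point on the parabola has real $m$, and $\Omega=\pm(m^2-\kappa^2)$ is real again. By Proposition \ref{prop:complete} there are no other bounded modes. Together with Propositions \ref{prop:arc} and \ref{prop:nonreal}, this proves our main result.
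\begin{theorem}\label{th:main}
Let $(\alpha,\beta)\neq(0,0)$. A periodic wave of the YON system (\ref{YON}) is spectrally stable if and only if $J=H=0$, that is, if and only if $\alpha\neq0$ and it is one of the waves (\ref{trig}), up to a translation and a constant phase. In particular, every periodic wave of the YO equation is spectrally unstable.
\end{theorem}

We now determine the type of instability of a wave which is not trigonometric. At $\Omega=0$ all multipliers equal one, so modes of low frequency are long modulations of the wave. We say that the instability is of \emph{baseband} type if the non-real frequencies of bounded modes accumulate at $\Omega=0$, and of \emph{passband} type otherwise.

Let $\Pi_0(m)=\Pi(m,0)$ and $y(m)=N(m,0)/[2(m+c)]$, so that
\begin{equation}\label{Pi0}
\Pi_0(m)=4(m+c)^2\,\Phi\big(y(m),m\big)\,.
\end{equation}
If $-c$ is a root of $\Pi_0$, then $N(-c,0)=0$ and the root is multiple by (\ref{Pi}). The $m$-derivative of $\Phi(\Lambda-cm,m)$ at fixed $\Lambda$ is $N(m,0)-2(m+c)y$. So any root $m\neq-c$ of $\Pi_0$ gives a pair $P=\tilde P=(y(m),m)$, with $\Omega=0$ and $\mu=1$. If $m$ is not real, neither is $\Lambda$, because a multiple root of a real cubic is real. Proposition \ref{prop:arc} then shows that the instability is of baseband type.

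Suppose instead that $\Pi_0$ has five simple real roots $m_j$, and put $y_j=y(m_j)$, $\eta_j=m_jy_j-\eta_0$. Equations (\ref{mid}) are even in $d$. For small $d$ the pairs are therefore $(P_j(d),P_j(-d))$, where
\[
P_j(d)=(y_j+cd,\ m_j-d)+O(d^2)
\]
is holomorphic in $d$ and real for real $d$. By (\ref{sym}) their multipliers are $e^{iTk_j(\Omega)}$, with $k_j(0)=0$ and $k_j$ real for real $\Omega$.

We have $\eta_j\neq0$. Otherwise, differentiating $\eta^2=C(y)$ along $P_j(d)$ would show that $y_j$ is a multiple root of $C$. This root is not zero, since $(\eta_0,B)\neq(0,0)$. The identity $y\Phi=C-\eta^2$ would then make the gradient of $\Phi$ vanish at $P_j(0)$, and $m_j$ would be a multiple root of (\ref{Pi0}).

To compute the slope of $k_j$, let $f$ and $g$ belong to $(y,\eta)$ and $(y,-\eta)$, with $\eta\ne0$. The equations $\mathcal Qf=i\eta f$ and $\mathcal Qg=-i\eta g$ allow the normalisation $fg=G+y$, and then $gf'-g'f=2i\eta$. Differentiating (\ref{hill}) in $y$ gives $(gf_y'-g'f_y)'=-fg$. Integration over a period yields
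\[
2i\eta\,\frac{\mathrm d\log\rho}{\mathrm dy}=-T\left(y+\langle G\rangle\right),\quad\text{and hence}\quad
\frac{\mathrm dk_j}{\mathrm d\Omega}(0)=\frac{y_j+\langle G\rangle}{2\eta_j}\,,
\]
where $\langle G\rangle$ is the mean of $G$. If this slope is not zero, then near the origin $k_j$ is real only for real $\Omega$. If it is zero, then $k_j$, which is not constant by (ii), is also real along curves that leave the real axis at the origin. We have obtained the following
\begin{theorem}\label{th:type}
Consider a periodic wave which is not trigonometric. If the quintic $\Pi_0$ has a non-real root, the instability is of baseband type. If $\Pi_0$ has five simple real roots, the instability is of passband type, unless $y_j=-\langle G\rangle$ for some $j$, in which case it is of baseband type.
\end{theorem}
The classification is collected in Table \ref{tab}.
\begin{table}[h!]
\caption{Stability of periodic waves\label{tab}}
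\begin{center}
\begin{tabular}{lll}
First integrals & Roots of $\Pi_0$ & Behaviour\\
\hline
$J=H=0$ & any & spectrally stable\\
$(J,H)\ne(0,0)$ & not all real & unstable, baseband\\
$(J,H)\ne(0,0)$ & real, simple, all $y_j\neq-\langle G\rangle$ & unstable, passband\\
$(J,H)\ne(0,0)$ & all remaining cases & unstable
\end{tabular}
\end{center}
\end{table}

Both types occur. Take $\alpha=0$, $\beta c<0$ and the snoidal wave $u=\sqrt{-c/\beta}\,\kappa\sigma\,\mathrm{sn}(\kappa\xi)$, of modulus $0<\sigma<1$. Then
\[
G=\kappa^2\sigma^2\mathrm{sn}^2(\kappa\xi)\,,\quad A=\kappa^2(1+\sigma^2)\,,\quad B=\kappa^4\sigma^2\,,\quad\eta_0=0\,.
\]
Assume $4A<c^2$. Since $\Pi_0$ is here invariant under $(m,c)\to(-m,-c)$, we may count its roots for $c>0$. They solve
\[
F(m):=\frac{(2m+c)(m^2-A)^2}{(m+c)^2}=\frac{4B}{c}\,,
\]
so the real ones lie in $m>-c/2$, and $F(-c/2)=0$. On this half-line $F$ has four critical points. Two are the zeros $\pm\sqrt A$. One is the maximum $F(0)=A^2/c>4B/c$. The last is the maximum at $m=-c+\sqrt{(c^2-A)/3}$, where $F=4(2m+c)^3$. Moreover $y_j\ne-\langle G\rangle$, because $C(-\langle G\rangle)<0\le C(y_j)$. The instability is therefore of passband type if
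\begin{equation}\label{sn}
B<|c|\left(2\sqrt{(c^2-A)/3}-|c|\right)^3,
\end{equation}
and of baseband type if the opposite strict inequality holds.

As $\sigma\to1$ this wave tends to a dark soliton on the plane wave with $q=c/2$ and $r=c\kappa^2$. In this limit (\ref{sn}) becomes an equality at $27\kappa^2=c^2$, which is the plane wave threshold $27r=8q^3$ of \cite{cdls}.

\section{Nonlinear growth of the unstable modes}
\label{sec:nonlinear}
We finally show that a growing linear mode gives rise to an exact solution which leaves the wave. The solution is a convergent series of exponentials, as in the parameterisation method for unstable manifolds \cite{cfl}. No well-posedness theory for (\ref{YON}) is needed.

Consider a wave which is not trigonometric. The arc of Proposition \ref{prop:arc} contains an $M$-th root of unity for every sufficiently large integer $M$. Fix such an $M$ and an integer $s\geq1$. We work with triples $z=(a,\tilde a,l)$ that are invariant under the $M$-th power of the shift, in the Sobolev spaces
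\[
X=H^{s+2}\times H^{s+2}\times H^{s+1}\,,\quad Y=H^s\times H^s\times H^s
\]
over one period $MT$. Replacing $(u,u^*,\ell)$ by $(u,u^*,\ell)+z(\xi,t)$ turns (\ref{YON}) into
\begin{equation}\label{evol}
z_t=\mathcal Lz+\mathcal N(z)\,.
\end{equation}
Here $\mathcal N$ is the sum of a bounded quadratic and a bounded cubic map from $X$ to $Y$, and $\mathcal L$ has an eigenvalue $-i\Omega$ with positive real part. Both commute with $\mathcal I(a,\tilde a,l)=(\tilde a^*,a^*,l^*)$, and solutions with $\mathcal Iz=z$ are solutions of (\ref{YON}).

Let $\Sigma$ be a closed sector $|\arg\zeta|\le\vartheta<\pi/2$ which contains this eigenvalue. Write $\mathcal L=\mathcal L_0+\mathcal L_1$, where
\[
\mathcal L_0z=\left(ia''-\alpha ul',\ -i\tilde a''-\alpha u^*l',\ cl'\right)
\]
and $\mathcal L_1$ is bounded from $X_1=H^{s+1}\times H^{s+1}\times H^s$ to $Y$. For $\zeta\in\Sigma$ and real $\omega$ we have $|\zeta-i\omega|\geq\cos\vartheta\,\max\{|\zeta|,|\omega|\}$. We invert $\zeta-\mathcal L_0$ by Fourier series, solving first for $l$ and then for $a$ and $\tilde a$. For $\zeta\in\Sigma$ with $|\zeta|\geq1$ this gives
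\[
\|(\zeta-\mathcal L_0)^{-1}\|_{Y\to X}=O(1)\,,\quad\|(\zeta-\mathcal L_0)^{-1}\|_{Y\to X_1}=O(|\zeta|^{-1/2})\,.
\]
By a Neumann series, $(\zeta-\mathcal L)^{-1}:Y\to X$ exists and is uniformly bounded for large $\zeta\in\Sigma$. The embedding of $X$ in $Y$ is compact, so the spectrum of $\mathcal L$ in $\Sigma$ consists of finitely many eigenvalues.

Let $\zeta_1$ be one of them with largest real part, and $z_1$ an eigenvector. If $\zeta_1$ is real we choose $z_1=\mathcal Iz_1$. For integers $j,k\ge0$ with $j+k\geq2$, the numbers $\zeta_{jk}=j\zeta_1+k\zeta_1^*$ lie in $\Sigma$ and have real part at least $2\,\re\zeta_1$. Hence the operators $(\zeta_{jk}-\mathcal L)^{-1}:Y\to X$ are uniformly bounded. We seek
\[
z(t)=\sum_{j+k\geq1}e^{\zeta_{jk}t}z_{jk}\,,\quad z_{10}=\varepsilon z_1\,,\quad z_{01}=\varepsilon\,\mathcal Iz_1\,,\quad\varepsilon>0\,.
\]
This series solves (\ref{evol}) formally if
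\[
z_{jk}=(\zeta_{jk}-\mathcal L)^{-1}[\mathcal N(z)]_{jk}\,,\quad j+k\geq2\,,
\]
where the bracket denotes the coefficient obtained from Cauchy products. In the norm $\sum\|z_{jk}\|_X$, on the ball of radius $\varepsilon$, the right side has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$ it has a unique fixed point in that ball, and uniqueness gives $z_{kj}=\mathcal Iz_{jk}$.

For $t<0$ the series and its time derivative converge in $X$, and they define a solution of (\ref{YON}). This solution tends to the wave exponentially as $t\to-\infty$. It differs from the wave, since the two leading terms together have norm comparable to $e^{t\,\re\zeta_1}$, while the rest is $O(e^{2t\,\re\zeta_1})$.

The orbit of the wave under translations and phase shifts is a compact set of equilibria of (\ref{evol}). If the solution stayed on it, we would have $z_t\equiv0$ and hence $z\equiv0$. So at some time $t_0<0$ the solution is at a positive $L^2$ distance from the orbit. Its values at times $t\to-\infty$ are initial data, arbitrarily close to the wave, which all reach that same distance.
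\begin{theorem}\label{th:nonlinear}
Every periodic wave which is not trigonometric is orbitally unstable against perturbations of period $MT$, for all sufficiently large integers $M$. Precisely, for each $s\ge1$ there is $\varepsilon_0>0$ with the following property. Every $X$-neighbourhood of the wave contains the initial value of a solution of (\ref{YON}) which, in finite time, reaches $L^2$ distance $\varepsilon_0$ from the orbit of the wave.
\end{theorem}
The proof uses only $c\neq0$ and the existence of a growing periodic mode. A plane wave can be written as (\ref{TW}) with any $c\ne0$, and for $r\neq0$ it has an interval of unstable wave numbers \cite{cdls}. These plane waves are thus nonlinearly unstable as well. For the YO equation this agrees with the homoclinic solutions of \cite{wright}.

\section{Summary and conclusions}
\label{sec:end}
We have extended the stability classification of \cite{cdls} from plane waves to all periodic travelling waves of the YON model with non-constant intensity. The outcome depends on whether the cubic curve (\ref{Phi}) contains the line $y=0$. If it does, the wave is trigonometric and all bounded modes have real frequency. If it does not, the maximum principle forces the stability spectrum off the real axis, and the wave is both spectrally and nonlinearly unstable.

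This separates the models contained in (\ref{YON}) in a way that plane wave spectra do not, since the latter depend on $\alpha$ and $\beta$ only through $r$. Stable periodic waves exist for every $\alpha\neq0$, including the Newell equation, and never for $\alpha=0$. They are singled out by the two conditions $J=H=0$, so their stability is lost under a generic change of the wave parameters.

Some questions are not settled here. For the trigonometric waves we have proved spectral stability only, which does not exclude algebraic or nonlinear growth. When all roots of $\Pi_0$ are real and one is multiple, Theorem \ref{th:main} still decides stability, but Theorem \ref{th:type} does not give the type of instability. Stationary solutions with $c=0$, constant $|S|$ and non-constant $L$ lie outside our class, as do solitary waves.

\begin{thebibliography}{99}

\bibitem{benney}
D.~J. Benney, ``A general theory for interactions between short and long waves,'' {\em Stud. Appl. Math.}, vol.~56, pp.~81--94, 1977.

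\bibitem{yo}
N.~Yajima and M.~Oikawa, ``Formation and interaction of sonic-Langmuir solitons: Inverse scattering method,'' {\em Prog. Theor. Phys.}, vol.~56, pp.~1719--1739, 1976.

\bibitem{newell}
A.~C. Newell, ``Long waves-short waves; a solvable model,'' {\em SIAM J. Appl. Math.}, vol.~35, pp.~650--664, 1978.

\bibitem{cdls}
M.~Caso-Huerta, A.~Degasperis, S.~Lombardo, and M.~Sommacal, ``A new integrable model of long wave-short wave interaction and linear stability spectra,'' {\em Proc. R. Soc. A}, vol.~477, p.~20210408, 2021. arXiv:2109.04296.

\bibitem{wright}
O.~C. Wright, ``Homoclinic connections of unstable plane waves of the long-wave-short-wave equations,'' {\em Stud. Appl. Math.}, vol.~117, p.~71, 2006.

\bibitem{dls}
A.~Degasperis, S.~Lombardo, and M.~Sommacal, ``Integrability and linear stability of nonlinear waves,'' {\em J. Nonlinear Sci.}, vol.~28, pp.~1251--1291, 2018.

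\bibitem{baronio}
F.~Baronio, M.~Conforti, A.~Degasperis, S.~Lombardo, M.~Onorato, and S.~Wabnitz, ``Vector rogue waves and baseband modulation instability in the defocusing regime,'' {\em Phys. Rev. Lett.}, vol.~113, p.~034101, 2014.

\bibitem{fluids}
M.~Caso-Huerta, A.~Degasperis, P.~Leal da Silva, S.~Lombardo, and M.~Sommacal, ``Periodic and solitary wave solutions of the long wave-short wave Yajima-Oikawa-Newell model,'' {\em Fluids}, vol.~7, p.~227, 2022. arXiv:2207.02499.

\bibitem{ligeng}
R.~Li and X.~Geng, ``Rogue waves and breathers of the derivative Yajima-Oikawa long wave-short wave equations on theta-function backgrounds,'' {\em J. Math. Anal. Appl.}, vol.~527, 2023.

\bibitem{ach}
J.~Angulo, A.~J. Corcho, and S.~Hakkaev, ``Well-posedness and stability in the periodic case for the Benney system,'' arXiv:1009.0944, 2010.

\bibitem{hss}
S.~Hakkaev, M.~Stanislavova, and A.~Stefanov, ``On the stability of the periodic waves for the Benney system,'' {\em SIAM J. Appl. Dyn. Syst.}, vol.~21, p.~1726, 2022. arXiv:2204.01628.

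\bibitem{sml}
W.-R. Sun, B.~A. Malomed, and J.-H. Li, ``Rogue waves and instability arising from long-wave-short-wave resonance beyond the integrable regime,'' arXiv:2401.11959, 2024.

\bibitem{bdn}
N.~Bottman, B.~Deconinck, and M.~Nivala, ``Elliptic solutions of the defocusing NLS equation are stable,'' {\em J. Phys. A}, vol.~44, p.~285201, 2011.

\bibitem{ds}
B.~Deconinck and B.~L. Segal, ``The stability spectrum for elliptic solutions to the focusing NLS equation,'' {\em Physica D}, vol.~346, pp.~1--19, 2017.

\bibitem{dnls}
``Floquet spectra and subharmonic stability of elliptic function solutions for the derivative nonlinear Schr\"odinger equation,'' preprint, arXiv:2612.21559, 2026.

\bibitem{lingliu}
L.~Ling and Q.~P. Liu, ``A long waves-short waves model: Darboux transformation and soliton solutions,'' {\em J. Math. Phys.}, vol.~52, p.~053513, 2011.

\bibitem{ww}
E.~T. Whittaker and G.~N. Watson, {\em A Course of Modern Analysis}, 4th ed. Cambridge: Cambridge University Press, 1927.

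\bibitem{cfl}
X.~Cabr\'e, E.~Fontich, and R.~de la Llave, ``The parameterization method for invariant manifolds I: Manifolds associated to non-resonant subspaces,'' {\em Indiana Univ. Math. J.}, vol.~52, pp.~283--328, 2003.

\end{thebibliography}

\end{document}
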